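\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\gpm}{\psi^{\mathrm{GP}}}
\newcommand{\ab}{\mathcal{A}_{\mathrm{bulk}}}
\newcommand{\half}{\tfrac12}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Vortices below the Third Critical Speed\\ for Superfluids in Homogeneous Traps}
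\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Gross-Pitaevskii functional with coupling $\eps^{-2}$ and angular velocity $\Omega=\Omega_0\eps^{-4}$, in a trap that is homogeneous of degree $s>2$ up to a quadratic term. Minimizers are known to be free of vortices in their annular bulk if $\Omega_0$ is large. We prove a converse and thereby locate the transition. For all $s$ and $\Omega_0$ off one curve in the parameter plane, a variational problem on cylinders decides between two alternatives. On one side of the curve no minimizer vanishes in the bulk. On the other side every minimizer has at least $c\sqrt\Omega$ zeros within distance $\OO(\Omega^{-1/2})$ of the central circle. The critical speed so obtained is strictly smaller than the value conjectured by Correggi and Dimonte. Since the vortex cores are as wide as the condensate, the zeros are not found by vortex ball methods. We detect them in the far field, by a multiplier identity and Jensen's formula.
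\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

A rotating superfluid stores angular momentum in quantized vortices. If the trap grows faster than quadratically, rapid rotation presses the fluid into a thin annulus. At still higher speeds the vortices leave the annulus and only a large circulation around the central hole remains. This is the \emph{giant vortex} state, and the speed at which it sets in is called the third critical speed.

We study this transition in the two-dimensional Gross-Pitaevskii (GP) theory, for a trap $kr^s+\half\Omega_{\rm osc}^2r^2$ with $2<s<\infty$. In the units of \cite[Sect.~1.1]{CPRY} the energy is
\begin{equation}\label{gp}
\mathcal E^{\rm GP}[\psi]=\int_{\R^2}\Big\{\half|(\nabla-i\Omega r\mathbf e_\vartheta)\psi|^2+\gamma\Omega^2W(r)|\psi|^2+\eps^{-2}|\psi|^4\Big\},\qquad W(r)=\frac{r^s-1}{s}-\frac{r^2-1}{2},
\end{equation}
where $(r,\vartheta)$ are polar coordinates and $0<\gamma\le1$ is fixed. We write $\gpm$ for any minimizer with $\|\psi\|_2=1$. The following is known as $\eps\to0$.
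\begin{itemize}
\item If $\eps^{-1}\lesssim\Omega\ll\eps^{-4}$, vortices are uniformly distributed in the bulk. This is due to Correggi, Pinsker, Rougerie and Yngvason \cite[Theorem 1.2]{CPRY}.
\item If $\Omega=\Omega_0\eps^{-4}$ and $\Omega_0$ exceeds an unspecified constant $\bar\Omega_0$, then $\gpm$ has no zeros in the bulk \cite[Theorem 1.3]{CPRY}. Much faster rotation in a quartic trap had been treated in \cite{R1}.
\item For $\gamma=1$, Correggi and Dimonte \cite{CD} proved the absence of zeros, in a narrower annulus, for $\Omega_0$ above an explicit number $\Omega_{\rm c}$. They conjectured that $\Omega_{\rm c}$ is sharp and left open whether vortices occur below it.
\item In a flat trap the vortex cores are small near the transition, and a ring of vortices appears just below the critical speed \cite{CRY,R2}.
\end{itemize}
For \eqref{gp} we know of no result that produces a zero in the bulk at a fixed value of $\Omega_0$. It is asked in \cite{CPRY2} whether there is a sharp transition at all, rather than a crossover. The purpose of this paper is to prove the existence of zeros, for every $s>2$ and right up to the boundary of the vortex free region.

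\subsection{Scalings of the GP Functional}

From now on $\Omega=\Omega_0\eps^{-4}$ with $\Omega_0>0$ fixed. Set $\alpha:=\sqrt{4+\gamma(s-2)}$ and
\begin{equation}\label{param}
B:=\frac2\alpha\in(0,1),\quad \omega:=\sqrt{1-B^2},\quad M:=\frac{2}{\pi\sqrt{\alpha\Omega_0}},\quad \delta:=(\alpha\Omega)^{-1/2},\quad L:=\frac{2\pi}\delta .
\end{equation}
Let $\Cy_\ell:=(\R/\ell\mathbb Z)\times\R$. The substitution
\begin{equation}\label{scaling}
r=e^{\delta y},\qquad\vartheta=\delta x,\qquad\psi=\frac{\eps}{2\delta}\,e^{i\lfloor\Omega\rfloor\vartheta}\phi(x,y)
\end{equation}
turns the problem into the minimization of
\begin{equation}\label{Feps}
\F_{\eps,\mu}[\phi]:=\int_{\Cy_L}\Big\{|\partial_y\phi|^2+|(\partial_x-iA)\phi|^2+w(V-\mu)|\phi|^2+\half w|\phi|^4\Big\}
\quad\text{under}\quad\int_{\Cy_L} w|\phi|^2=ML .
\end{equation}
Here $\mu$ is arbitrary, $w=e^{2\delta y}$, $A=\delta(\Omega w-\lfloor\Omega\rfloor)$ and $V=2\gamma\Omega^2\delta^2W(e^{\delta y})$. As $\eps\to0$ we have $A\to By$ and $V\to\omega^2y^2$. With $j(\phi):=\operatorname{Im}(\bar\phi\,\partial_x\phi)$, the limiting functional is
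\begin{equation}\label{Flim}
\F_\mu[\phi]:=\int\mathsf e_\mu(\phi),\qquad \mathsf e_\mu(\phi):=|\nabla\phi|^2-2By\,j(\phi)+(y^2-\mu)|\phi|^2+\half|\phi|^4 .
\end{equation}
It describes a condensate in a rotating channel, a model studied in the physics literature in \cite{SiSh,MKOS}.

For $\mu>1$ let $G=G_\mu$ be the unique positive decaying solution of
\begin{equation}\label{Geq}
-G''+y^2G+G^3=\mu G\quad\text{on }\R,
\end{equation}
and put $\rho:=G^2$ and $e_0(\mu):=-\half\int\rho^2$. By the strict convexity of the one-dimensional energy in $\rho$, the mass $\int\rho$ is an increasing homeomorphism from $\mu\in(1,\infty)$ onto $(0,\infty)$. We denote its inverse by $\mu(M)$. For $\phi=Gf$ of finite energy on $\Cy_\ell$, the decoupling of \cite{LM} reads
\begin{equation}\label{decouple}
\F_\mu[Gf]=\ell e_0(\mu)+\Q[f]-B\Pm[f],
\end{equation}
\[
\Q[f]:=\int_{\Cy_\ell}\rho|\nabla f|^2+\half\rho^2(1-|f|^2)^2,\qquad\Pm[f]:=2\int_{\Cy_\ell}y\rho\,j(f).
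\]
For $\mu=\mu(M)$ we define the \emph{critical field}
\begin{equation}\label{Bstar}
B_*(M):=\inf\Big\{\frac{\Q[f]}{\Pm[f]}\;:\;\ell>0,\ \ Gf\in H^1(\Cy_\ell),\ \ yGf\in L^2(\Cy_\ell),\ \ \Pm[f]>0\Big\}.
\end{equation}
This is one function of one variable, the same for all traps.

\subsection{The Regime $\Omega\propto\eps^{-4}$: Absence and Presence of Vortices}

We take the bulk to be the annulus of \cite{CPRY},
\[
\ab:=\big\{|r-1|\le c_{\rm b}|\log\eps|^{1/2}\Omega^{-1/2}\big\},\qquad 0<c_{\rm b}<\sqrt{2/\alpha}.
\]

\begin{teo}[\textbf{Sharp criterion for vortices in the bulk}]\label{main}\mbox{}\\
Let $s>2$, $0<\gamma\le1$ and $\Omega_0>0$ be arbitrary, and let $B,M$ be given by \eqref{param}.
\begin{enumerate}
\item[(i)] If $B<B_*(M)$, then for small $\eps$ no minimizer vanishes in $\ab$. For some $a>0$, uniformly in $\ab$,
\[
|\gpm|=\frac{\eps}{2\delta}\,G_{\mu(M)}\Big(\frac{r-1}{\delta}\Big)\big(1+\OO(\eps^a)\big).
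\]
\item[(ii)] If $B>B_*(M)$, there are $c,R>0$ such that for small $\eps$ every minimizer has at least $c\sqrt\Omega$ distinct zeros in the annulus $\{|r-1|\le R\,\Omega^{-1/2}\}\subset\ab$. If the number of these zeros is finite, the annulus contains circles of radii $r_-<1<r_+$, free of zeros, with
\[
\deg(\gpm,\{r=r_+\})-\deg(\gpm,\{r=r_-\})\ge c\sqrt\Omega .
\]
\end{enumerate}
\end{teo}

Part (ii) is the main result. Together the two parts identify the best constant in \cite[Theorem 1.3]{CPRY}.

\begin{cor}[\textbf{Third critical speed}]\label{cor}\mbox{}\\
The number $\Omega_*:=\sup\{\Omega_0:B\ge B_*(M)\}$ is positive and finite.
\begin{enumerate}
\item[(a)] Alternative (i) holds for all $\Omega_0>\Omega_*$, and alternative (ii) holds for all small $\Omega_0$.
\item[(b)] Except for at most countably many values of $\gamma(s-2)$, alternative (ii) holds for values of $\Omega_0$ arbitrarily close to $\Omega_*$. Then $\Omega_*$ is the smallest possible constant $\bar\Omega_0$.
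\item[(c)] For $\gamma=1$ and every $s>2$ one has $\Omega_*<\Omega_{\rm c}$. The threshold of \cite{CD} is therefore never sharp.
\end{enumerate}
\end{cor}

\begin{rem}[What is left open]
We make no statement on the curve $B=B_*(M)$. We expect $B_*$ to be strictly decreasing, but have not proved it. Strict monotonicity would give (ii) for all $\Omega_0<\Omega_*$ and remove the exceptional set in (b). Theorem \ref{main} does not depend on it.
\end{rem}

We now explain the proof of (ii). If $B>B_*$, it is immediate that the giant vortex is not optimal. This alone gives no zeros. The energy might be lowered by a mere modulation of the density, and zeros far out in the tails can be removed at arbitrarily small cost. So we use the equation as well as the energy.

A solution of the limiting equation behaves for $y\to+\infty$ like a superposition of decaying waves $e^{ikx}\Psi_k(y)$. Let $k_+$ be the largest wave number present there, and $k_-$ the smallest one present for $y\to-\infty$. We prove two facts.
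\begin{itemize}
\item If $k_+\le k_-$, the energy is at least that of the giant vortex. This follows from a multiplier identity, of the kind introduced by Morawetz for transonic flow \cite{Mor}, whose terms have a sign for all $B$ and $\mu$.
\item The phase winds at a mean rate of at least $k_+$ along high horizontal lines, and at most $k_-$ along low ones, asymptotically. For this we continue the solution to complex $x$ and use the convexity of the Jensen function, as in the theory of mean motions \cite{JT}.
\end{itemize}
Hence a gain in energy forces a positive total degree per unit length. Minimizers are not known to be periodic on the scale of the cores, so we work with their averages over translations, as in \cite{SS}.

\subsection{Organization of the Paper}

Section \ref{sec:gv} treats the profile $G$ and the critical field. It proves part (i) and deduces Corollary \ref{cor} from Theorem \ref{main}. Section \ref{sec:far} analyzes the far field. The two facts above are established in Section \ref{sec:ens}, and part (ii) is proved in Section \ref{sec:exist}. The letters $c,C$ denote positive constants that may change from line to line, and $\half$ is never used as a parameter.

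\section{The Giant Vortex Regime}\label{sec:gv}

\subsection{The Giant Vortex Density Profile}

The function $G$ is even. We define
\[
\sigma:=-\frac{G'}{G},\qquad\kappa(y):=\frac2{\rho(y)}\int_y^\infty t\rho(t)\,\diff t,\qquad d_*:=\max\{\sqrt2,\half\sqrt\mu\},\qquad\Phi(y):=y^{(\mu-1)/2}e^{-y^2/2}.
\]
Standard ODE asymptotics show that $G/\Phi$ has a positive limit and $\sigma/y\to1$ as $y\to\infty$.

\begin{lem}[\textbf{Properties of $G$}]\label{profile}\mbox{}\\
We have $\sigma'>0$, $\rho<\mu$, and $y-\sqrt\mu\le\sigma\le y$ for $y\ge0$. The function $\kappa$ is even and strictly decreasing on $[0,\infty)$, with $1<\kappa(0)=\mu-\half\rho(0)$. Finally,
\begin{equation}\label{dstar}
\sigma\le4y/\mu\ \text{ on }[0,\half\sqrt\mu],\qquad 2\sigma(y)(d_*-y)\le1\ \text{ on }[0,d_*].
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{Geq} gives
\begin{equation}\label{ricc}
\sigma'=\sigma^2+\mu-y^2-\rho,\qquad\sigma''=2\sigma(\sigma^2+\mu-y^2)-2y .
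\end{equation}
The function $N:=\rho\sigma'=G'^2-GG''$ vanishes at infinity, and $N'=-\rho(\rho'+2y)$. At a critical point $N''=-\rho(4G'^2-2N+2)$, so $N$ has no nonpositive minimum. Thus $\sigma'>0$. It follows that $\rho$ decreases on $[0,\infty)$, that $\rho(0)<\mu$, and that $\sigma^2\ge y^2-\mu$.

The function $e^{-y^2/2}G\,(y-\sigma)$ vanishes at $0$ and at $\infty$. Its derivative $e^{-y^2/2}G\,(\rho+1-\mu)$ can change sign only from $+$ to $-$. Hence $\sigma\le y$, and so $\kappa\ge1$. Integrating $N'$ yields $\kappa=\sigma'+\half\rho$, which gives $\kappa(0)$.

Let $u:=\sigma/y\in(0,1]$ and $v:=u'$. By \eqref{ricc},
\[
v''+2v'/y-2v/y^2=2(\sigma'+\rho+2\sigma^2)\,v+4y(u^3-u).
\]
Since $v(0)=0$ and $u\to1$, a negative value of $v$ on $(0,\infty)$ would produce a negative local minimum. There the two sides have opposite signs. So $u$ is nondecreasing, and in fact increasing, being analytic and nonconstant. Therefore $\kappa=\rho^{-1}\int_y^\infty(-\rho')/u<1/u$, and $\kappa'=2\sigma\kappa-2y<0$ for $y>0$.

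On $[0,\half\sqrt\mu]$ we have $\kappa\ge\kappa(0)-y^2\ge\mu/4$, whence $\sigma\le y/\kappa\le4y/\mu$. This gives the second bound in \eqref{dstar} when $d_*=\half\sqrt\mu$. When $d_*=\sqrt2$ it follows from $\sigma\le y$.
\end{proof}

\subsection{Estimates for the Critical Field}

\begin{pro}[\textbf{Bounds on $B_*$}]\label{bounds}\mbox{}\\
The difference $B_*-1/\kappa(0)$ is bounded below by a positive constant, locally uniformly in $M$. For large $M$ one has $B_*\le C\mu^{-1/2}$.
\end{pro}

\begin{proof}
We integrate by parts with $2y\rho=-(\kappa\rho)'$, as in \cite{AAB,CPRY,CD}. This gives $\Pm[f]=2\int\kappa\rho\operatorname{Im}(\partial_y\bar f\,\partial_xf)$ and
\begin{equation}\label{cost}
\Q[f]-B\Pm[f]\ge\int(1-B\kappa)\rho|\nabla f|^2+\half\rho^2(1-|f|^2)^2 .
\end{equation}
Let $1/\kappa(0)\le B<1$, and let $Gf$ minimize $\F_\mu$ on $\Cy_\ell$. The maximum principle gives $|Gf|^2\le\mu$. Differentiating the equation for $f$, we find that $g=\nabla f$ obeys
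\[
|\Delta g|\le C\big(|\nabla g|+|g|+|1-|f|^2|\big)\quad\text{for }|y|\le1,
\]
uniformly in $\ell$ and $B$. Let $\chi(y)$ equal $1$ for $|y|\le h$ and $0$ for $|y|\ge2h$. Testing with $\chi^2g$ gives
\[
\int|\nabla(\chi g)|^2\le C\int(\chi'^2+\chi^2)|g|^2+\chi^2(1-|f|^2)^2 .
\]
Since $\int\chi^2|g|^2\le Ch^2\int|\nabla(\chi g)|^2$, for a small fixed $h$ we obtain
\[
\int_{|y|\le h}|g|^2\le C\int_{h\le|y|\le2h}|g|^2+C\int_{|y|\le2h}(1-|f|^2)^2 .
\]
Now $\kappa\le\kappa(h)<\kappa(0)$ for $|y|\ge h$. Hence the right side of \eqref{cost} is nonnegative if $B\kappa(0)-1$ is below a positive constant, independent of $\ell$ and locally uniform in $\mu$. As $Gf$ is a minimizer, $B_*\ge B$ for such $B$.

For the upper bound take $f=\cos x+im(y)\sin x$, where $m$ is $\sqrt\mu\,y$ truncated at $\pm1$. Then $j(f)=m$. Using $\rho\le\mu$ we get, per unit length,
\[
\Q\le M+2\mu^{3/2},\qquad\Pm\ge M^2/(2\mu)-2M/\sqrt\mu .
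\]
Moreover $M\ge c\mu^{3/2}$ for large $\mu$, by \eqref{dstar} and $\rho(0)=\mu-\sigma'(0)\ge\mu-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $B_*>1/\mu\to1$ as $M\to0$, and $B_*\to0$ as $M\to\infty$. Thus $0<\Omega_*<\infty$, and (a) follows from Theorem \ref{main}.

Put $M_-(B):=\inf\{M:B_*(M)\le B\}$ and $M_+(B):=\inf\{M:B_*(M)<B\}$. Then $M_-(B)\le M_+(B)\le M_-(B')$ for $B'<B$. So $M_-=M_+$ at each continuity point of the monotone function $M_-$, which gives (b).

In \cite{CD}, $\Omega_{\rm c}$ is the largest solution of $\Omega_0=\frac4{s+2}[\mu^{\rm gv}-\frac1{2\pi}g_{\rm gv}^2(0)]$, where in our notation $\mu^{\rm gv}=\half\alpha\Omega_0\mu$ and $g_{\rm gv}^2(0)=\frac\pi2\alpha\Omega_0\rho(0)$. This equation is $B\kappa(0)=1$. Since $\kappa(0)\to1$ as $\Omega_0\to\infty$, we have $B\kappa(0)\le1$ for $\Omega_0\ge\Omega_{\rm c}$. Proposition \ref{bounds} now gives (c).
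\end{proof}

\subsection{Absence of Vortices}

Let $\phi_\eps$ correspond to $\gpm$ under \eqref{scaling}. It solves
\begin{equation}\label{ELeps}
-\partial_y^2\phi_\eps-(\partial_x-iA)^2\phi_\eps+w\,(V-\mu_\eps+|\phi_\eps|^2)\,\phi_\eps=0 .
\end{equation}
The maximum principle and the a priori bounds of \cite[Proposition 3.1]{CPRY}, which hold for every $\Omega_0>0$, give
\begin{equation}\label{apriori}
|\phi_\eps|^2\le\mu_\eps\le C,\qquad|\phi_\eps|^2\le C\exp\big(-c\,|e^{\delta y}-1|/\delta\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\mu=\mu(M)$ and $Y=|\log\eps|^2$. Let $\chi(y)$ be an even cutoff, equal to $1$ for $|y|\le Y/2$ and to $0$ for $|y|\ge Y$. For $u$ supported in $|y|\le Y$, Taylor expansion gives
\begin{equation}\label{taylor}
\F_{\eps,\mu}[u]=\F_\mu[u]+\delta\int\big\{p_1|u|^2+y|u|^4+p_2\,j(u)\big\}+\OO(\delta^2Y^4)\int\big\{|u|^2+|u|^4+|j(u)|\big\}.
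\end{equation}
Here $p_1(y)$ is an odd cubic polynomial and $p_2(y)$ a quadratic one, both with bounded coefficients. For $u=\chi G$ the first order term vanishes, and $\int w|u|^2=ML(1+\OO(\delta^2))$. After normalization we get $\F_{\eps,\mu}[\phi_\eps]\le Le_0(\mu)+C\delta$.

Next take $u=\chi\phi_\eps=Gf$. By \eqref{apriori}, and since $V\ge\mu$ for $|y|\ge Y/2$, we have $\F_{\eps,\mu}[u]\le\F_{\eps,\mu}[\phi_\eps]+\OO(\eps^\infty)$. By oddness and Lemma \ref{profile},
\[
\Big|\int_y^\infty p_1\rho\Big|\le C(1+y^2)\rho(y),\qquad\Big|\int_y^\infty t\rho^2(t)\,\diff t\Big|\le C\rho^2(y).
\]
We integrate by parts in the first two terms of order $\delta$, and use $\|u\|_\infty\le C$ and $\|u\|_2^2\le CL$. Also $\int|j(u)|\le C\sqrt{L\Q[f]}$. With \eqref{decouple} and \eqref{Bstar} this yields
\[
\F_{\eps,\mu}[u]\ge Le_0(\mu)+(1-B/B_*)\Q[f]-C\delta Y^2\sqrt{L\Q[f]}-C\delta Y^4 .
\]
Hence $\Q[f]\le C\delta Y^4$, where $\delta$ is a constant multiple of $\eps^2$.

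The bulk lies in $|y|\le Y_1:=(2\beta|\log\eps|)^{1/2}$ for some $\beta<1$, and $\rho\ge\rho(0)e^{-y^2}$. So for some $b>0$ the norm of $\nabla f$ in $L^2(|y|\le Y_1+2)$ is at most $\eps^b$. By the Poincar\'e inequality, on each rectangle $\{|x-x_0|\le2,\ |y|\le Y_1+2\}$ the function $f$ is within $CY\eps^b$ of a constant in $L^2$. The quartic term of $\Q$ shows that this constant has modulus $1+\OO(Y\eps^b)$.

On the rectangle $|\Delta f|\le CY|\nabla f|+CY^2|f|$ by \eqref{ELeps}. Interior estimates bound $|\nabla f|$ by a power of $Y$ at distance one from its boundary. Interpolation then gives $|f|=1+\OO(\eps^a)$ for $|y|\le Y_1$. Replacing $y$ by $(r-1)/\delta$ changes $\log G$ by $\OO(\delta Y^3)$ only.
\end{proof}

\section{The Far Field of the Limiting Equation}\label{sec:far}

In Sections \ref{sec:far} and \ref{sec:ens} we fix any $B\in(0,1)$ and $\mu>1$. With $D:=-i\partial_x$ the limiting equation is
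\begin{equation}\label{EL}
\mathcal H\phi+|\phi|^2\phi=0,\qquad\mathcal H:=-\partial_y^2+q_D(y),\qquad q_k(y):=\Lambda_k(y)^2-\mu,
\end{equation}
where, for real $k$,
\[
\Lambda_k(y)^2=(k-By)^2+\omega^2y^2=(y-Bk)^2+\omega^2k^2 .
\]
Let $\Sol$ be the set of solutions on $\R^2$ with $|\phi|^2\le\mu$. It is compact under locally uniform convergence, and invariant under translations in $x$ and under $\phi\mapsto\tilde\phi:=\phi(-\,\cdot,-\,\cdot)$. Kato's inequality, comparison with $e^{-\omega y^2/4}$ and elliptic estimates show that $\phi$ and its derivatives are $\OO(e^{-cy^2})$. All estimates in this section are uniform in $\phi\in\Sol$.

We often use that a multiplier $m(D)$ has norm at most $C\|m\|_{H^1}$ on $L^\infty(\R)$. Recall also that $e^{-tD}$ continues a function from $x$ to $x+it$.

\subsection{Analytic Continuation along the Channel}

Let $\omega^2y_0^2\ge\mu+2$. For bounded $F$, let $\G F$ be the unique bounded solution of $\mathcal Hu=F$ in $\{y>y_0\}$ that vanishes at $y=y_0$. Let $t,S\in C^2([y_0,\infty))$ be real, and suppose that each $F(\cdot,y)$ has a bounded holomorphic extension to the strip between $\R$ and $\R+it(y)$. In terms of its boundary values we set
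\[
\|F\|_{t,S}:=\sup_{x,y}e^{S(y)}|F(x+it(y),y)| .
\]

\begin{lem}[\textbf{Weighted estimate}]\label{green}\mbox{}\\
Let $l,m\in(0,1]$. Suppose that $w_k:=e^{kt-S}$ satisfies, for all real $k$ and $y\ge y_0$,
\begin{equation}\label{super}
q_k-l^2-w_k''/w_k\ge m(1+k^2).
\end{equation}
If $\|F\|_{t,S}<\infty$, then $\G F$ extends in the same way and $\|\G F\|_{t,S}\le C(lm)^{-1}\|F\|_{t,S}$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $g_k$ and $g_k^l$ be the Dirichlet Green functions of $-\partial_y^2+q_k$ and $-\partial_y^2+q_k-l^2$. For real $k,l'$ we have $\operatorname{Re}q_{k+il'}=q_k-l'^2$. Hence $g_k$ is holomorphic for $|\operatorname{Im}k|\le1$, and $|g_{k\pm il}|\le g_k^l$ by Kato's inequality.

The kernel of $\G$ is $K(x,y,y')=\frac1{2\pi}\int e^{ikx}g_k(y,y')\,\diff k$. Shifting the contour to $\R\pm il$ gives
\[
|K(x+ih,y,y')|\le\frac{e^{-l|x|}}{2\pi}\int_\R e^{-kh}g^l_k(y,y')\,\diff k\qquad\text{for }|h|<|y-y'| .
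\]
Condition \eqref{super} forces $|t'|<1$. By the maximum principle it also gives
\[
\int g_k^l(y,y')w_k(y')\,\diff y'\le\frac{w_k(y)}{m(1+k^2)} .
\]
Suppose first that $F$ is band-limited in $x$ and compactly supported in $y$. Then $F$ and $\G F$ are entire in $x$, and
\[
\G F(x+it(y),y)=\iint K\big(x-x'+it(y)-it(y'),y,y'\big)F(x'+it(y'),y')\,\diff x'\diff y' .
\]
The two bounds give the estimate. In general apply this to $1_{\{y\le n\}}\chi(D/n)F$, with $\chi\in C_c^\infty$ equal to $1$ near $0$. The three lines theorem and Montel's theorem allow us to let $n\to\infty$.
\end{proof}

\begin{lem}[\textbf{Continuation to a cone}]\label{cone}\mbox{}\\
Let $0<\theta<1$ and $0<b<\omega\sqrt{1-\theta^2}$. For large $y$, $\phi(\cdot,y)$ extends holomorphically to $|t|\le\theta y$, and there
\begin{equation}\label{conebd}
|\phi(x+it,y)|\le\exp\big(-\half by^2-\half Bty+Cy\big).
\end{equation}
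\end{lem}

\begin{proof}
Pick $\theta'>\theta$ with $\theta'^2+b^2/\omega^2<1$, and let $y_0$ be large. Choose $t(y)$ with $t=0$ on $[y_0,y_0+1]$, $0\le t'\le\theta'$, $|t''|\le C$, and $t'=\theta'$ for $y\ge y_0+2$. Define $S_\pm$ by $S_\pm(y_0)=0$ and $S_\pm'=(b\pm Bt')y$. For the pairs $(\pm t,S_\pm)$ we have
\[
w_k'/w_k=\pm t'(k-By)-by,\qquad(w_k'/w_k)^2\le(\theta'^2+b^2/\omega^2)\Lambda_k^2,\qquad|(w_k'/w_k)'|\le C(|k|+y).
\]
So \eqref{super} holds with $l=1$ and with $m$ independent of $y_0$.

Let $\chi(y)$ vanish near $y_0$ and equal $1$ for $y\ge y_0+1$. Write $v^*(z,y):=\overline{v(\bar z,y)}$. Then $u=\chi\phi$ solves
\[
u=\G\big([\mathcal H,\chi]\phi-\chi v^2v^*\big),\qquad v=u+(1-\chi)\phi .
\]
Use the norm $\max_\pm\|\cdot\|_{\pm t,S_\pm}$. The cubic map is bounded in it because $S_++S_-\ge0$. The data $[\mathcal H,\chi]\phi$ and $(1-\chi)\phi$ are supported where $t=0$, and have norm $\OO(e^{Cy_0-cy_0^2})$. The contraction principle gives a small solution.

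This solution is also small on the real half-plane. Small bounded solutions are unique, by Lemma \ref{green} with $t=S=0$, so it equals $\chi\phi$. The three lines theorem gives \eqref{conebd}.
\end{proof}

Thus $F:=|\phi|^2\phi$ continues as $n\phi$, with $n:=\phi\phi^*$. For each $\theta<1$ and large $y$,
\begin{equation}\label{nbd}
|n(x+it,y)|\le e^{-cy^2}\qquad\text{if }|t|\le\theta y .
\end{equation}
For $\theta$ slightly above $B$ we may take $b>\omega^2/3$, so that $3b+B^2>1$. Hence for large $y$
\begin{equation}\label{Fbd}
|F(x+it,y)|\le e^{-(1+c)y^2/2}\qquad\text{if }|t-By|\le\sqrt y .
\end{equation}
Near $t=By$ the nonlinearity is therefore negligible. We parametrize this region by
\[
t_\xi(y):=By-2\tau\xi,\qquad\tau:=\half\omega^2\log y .
\]

\begin{lem}[\textbf{Sharp upper bound}]\label{sharp}\mbox{}\\
As $y\to\infty$, uniformly in $x$ and locally uniformly in $\xi\in\R$,
\begin{equation}\label{sharpbd}
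|\phi(x+it_\xi(y),y)|\le\Phi(y)\,e^{\tau\xi^2+o(\tau)} .
\end{equation}
\end{lem}

\begin{proof}
Fix a small $l>0$. Let $t=t_\xi$ and $S=\half y^2-p\log y$, where $2p=\mu-1+\omega^2\xi^2+2l^2$. Then $-w_k'/w_k=y-Bk+(\omega^2\xi k-p)/y$, and
\[
q_k-l^2-w_k''/w_k=\omega^2(k-\xi)^2+l^2+\OO\big((1+k^2)/y\big).
\]
So \eqref{super} holds if $y_0$ is large. Apply Lemma \ref{green} to $\mathcal H(\chi\phi)=[\mathcal H,\chi]\phi-\chi F$, with $\chi$ as above. The term $\chi F$ has bounded norm by \eqref{Fbd}. So does the commutator, which has compact support in $y$: by \eqref{EL} and Cauchy's estimates $\partial_y^2\phi$, and hence $\partial_y\phi$, is locally bounded in the cone. Since $l$ is arbitrary, \eqref{sharpbd} follows.
\end{proof}

\subsection{The Far Field Spectrum}

The decaying solution of $\Psi''=q_k\Psi$ is a parabolic cylinder function of $\sqrt2(y-Bk)$, of order $\half(\mu-1-\omega^2k^2)$. By its classical asymptotics \cite[\S16.5]{WW} it can be chosen entire in $k$, with
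\begin{equation}\label{Psi}
\Psi_k(y)=\Phi(y)\,e^{Bky-\tau k^2}\big(1+\OO(1/y)\big)
\end{equation}
locally uniformly in $k\in\mathbb C$. We also introduce
\[
Z_y(\xi):=\sqrt{\tau/\pi}\;\Phi(y)^{-1}e^{-\tau\xi^2}\,\phi\big(it_\xi(y),y\big).
\]
For large $y$ this is holomorphic in $\xi$ on any given disc. For a single wave $e^{ikx}\Psi_k(y)$ it is asymptotic to the heat kernel $\Gamma_\tau(\xi-k)$, where $\Gamma_\tau(\xi):=\sqrt{\tau/\pi}\,e^{-\tau\xi^2}$.

\begin{lem}[\textbf{Far field amplitudes}]\label{data}\mbox{}\\
For $\chi\in C_c^\infty(\R)$ the following limits exist, uniformly in $\phi\in\Sol$, and coincide:
\[
c_\chi(\phi):=\lim_{y\to\infty}\big[\chi(D)\Psi_D(y)^{-1}\phi(\cdot,y)\big](0)=\lim_{y\to\infty}\int_\R\chi(\xi)Z_y(\xi)\,\diff\xi .
\]
\end{lem}

\begin{proof}
We have $(\Psi_D\partial_y\phi-\Psi_D'\phi)'=\Psi_DF$ on any bounded band of frequencies, and the Wronskian vanishes at infinity. Thus $v_\chi(y):=\chi(D)\Psi_D(y)^{-1}\phi(\cdot,y)$ obeys
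\begin{equation}\label{wronsk}
v_\chi'(y)=-\int_y^\infty\chi(D)\,\Psi_D(y)^{-2}\Psi_D(y')\,F(\cdot,y')\,\diff y' .
\end{equation}
Write $F(\cdot,y')=e^{By'D}F(\cdot+iBy',y')$. Then \eqref{Fbd} and \eqref{Psi} give $\|v_\chi'(y)\|_\infty\le e^{-cy^2}$, so the first limit exists.

Let $\operatorname{supp}\chi\subset[-K,K]$. Take a smooth partition $1=\chi_-+\chi_0+\chi_+$, with $\chi_0$ compactly supported and $\chi_\pm$ supported in $\pm k\ge K+2$. The part $\chi_0(D)\phi$ contributes $[m_y(D)v_{\chi_0}(y)](0)$ to $\int\chi Z_y$, where
\[
m_y(k)=(\chi*\Gamma_\tau)(k)\,\Psi_k(y)\,\Phi(y)^{-1}e^{-Bky+\tau k^2}.
\]
By \eqref{Psi}, $m_y\to\chi$ in $H^1_{\rm loc}$. So this contribution tends to $c_\chi$. For the other two parts,
\[
\chi_\pm(D)\phi(\cdot+it_\xi,y)=\chi_\pm(D)e^{\mp2\tau D}\phi(\cdot+it_{\xi\pm1},y).
\]
For $|\xi|\le K$ the multiplier has norm at most $C\tau e^{\mp2\tau\xi-4\tau}$. By \eqref{sharpbd}, each of these parts contributes at most $e^{-3\tau+o(\tau)}$ to $Z_y(\xi)$.
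\end{proof}

Each $c_\chi$ is continuous on $\Sol$. The map $\chi\mapsto c_\chi(\phi)$ is a distribution, and we call its support $\Sigma(\phi)$. Translating $\phi$ by $x$ multiplies this distribution by $e^{ikx}$, so $\Sigma$ is translation invariant. We define
\[
k_+(\phi):=\sup\Sigma(\phi),\qquad k_-(\phi):=-k_+(\tilde\phi),\qquad\text{with }\sup\emptyset=-\infty .
\]

\section{Stationary Ensembles of Solutions}\label{sec:ens}

An \emph{ensemble} is a probability measure $\PP$ on $\Sol$ that is invariant under translations in $x$. We write $\E$ for the expectation and $\|\cdot\|$ for the norm of $L^2(\PP)$. The random variable $\phi(0,y)$ is denoted by $\phi(y)$. The translations form a unitary group $e^{ixD}$ on $L^2(\PP)$, and the functional calculus of $D$ agrees with the multipliers used above. The energy per unit length is
\[
\F_\mu[\PP]:=\int_\R\E\,\mathsf e_\mu(\phi)(0,y)\,\diff y .
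\]

\subsection{Decay Estimates}

The spectrum $\Sigma$ was defined through bounded bands of frequencies. We now show that it controls the whole solution.

\begin{pro}[\textbf{Decay for a one-sided spectrum}]\label{decay}\mbox{}\\
Let $k_0\in\R$ and suppose that $k_+\le k_0$ almost surely. Then for large $y$
\[
\|(D-k_0)^p\phi(y)\|\le Cy^{-p}\,\Phi(y)e^{Bk_0y},\qquad p=0,1,2 .
\]
\end{pro}

\begin{proof}
The main step is the following claim. If $y_1$ is large and $I=(k_1,k_1+1]$ with $k_0\le k_1\le4y_1$, then
\begin{equation}\label{window}
\|1_I(D)\phi(y_1)\|\le e^{-cy_1^2}\|\phi(y_1)\| ,
\end{equation}
with $c$ independent of $y_1$ and $I$.

Since $|\partial_y\Lambda_k|\le1$, the functions $\exp(-\int(\Lambda_k\mp1))$ are a supersolution and a subsolution of $\Psi''=q_k\Psi$. Hence for all real $k$ and $y_1\le y'\le y$,
\begin{equation}\label{wkb}
e^{-\int_{y'}^y(\Lambda_k+1)}\le\frac{\Psi_k(y)}{\Psi_k(y')}\le e^{-\int_{y'}^y(\Lambda_k-1)}.
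\end{equation}
The Dirichlet Green function on $(y_1,\infty)$ is $g_k(y,y')=\Psi_k(y)\Psi_k(y')\int_{y_1}^{y'}\Psi_k^{-2}$ for $y'\le y$. It therefore obeys the upper bound in \eqref{wkb} too.

Let $\lambda_k(y)$ be the tangent to $k\mapsto\Lambda_k(y)$ at $k_1$, that is,
\[
\lambda_k=\frac{(k_1-By)(k-By)+\omega^2y^2}{\Lambda_{k_1}} .
\]
For $y\ge y_1$ we have $|k_1-By|\le5y$. So $|\partial_k\lambda_k|\le\theta:=5/\sqrt{25+\omega^2}<1$, and $-\theta\Lambda_k\le\lambda_k\le\Lambda_k$. Put
\[
U_k(y):=\exp\int_{y_1}^y(\lambda_k-1)=e^{S(y)-kt(y)},\qquad\text{where }|t(y)|\le\theta y .
\]
By \eqref{wkb}, for all $y,y'\ge y_1$,
\[
U_k(y)\,\frac{\Psi_k(y)}{\Psi_k(y_1)}\le1,\qquad\frac{U_k(y)\,g_k(y,y')}{U_k(y')}\le1 .
\]
Moreover $U_D(y)$ intertwines multiplication by $n(0,y)$ with multiplication by $n(it(y),y)$, and the latter is bounded by \eqref{nbd}. Now regard
\[
\phi(y)=\frac{\Psi_D(y)}{\Psi_D(y_1)}\,\phi(y_1)-\int_{y_1}^\infty g_D(y,y')\,n(0,y')\phi(y')\,\diff y'
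\]
as a linear equation for $\phi$. Its Neumann series converges both in $\sup_y\|\cdot\|$ and in $\sup_y\|U_D(y)\cdot\|$. We obtain
\[
\|U_D(y)\phi(y)\|\le2\|\phi(y_1)\|,\qquad\|U_D(y)F(y)\|\le2e^{-cy^2}\|\phi(y_1)\| .
\]

For $k\in I$ we have $\Lambda_k-\lambda_k\le2$, so $\Psi_k(y_1)/\Psi_k(y)\le e^{4(y-y_1)}U_k(y)$. Consider
\[
v(y):=1_I(D)\,\Psi_D(y_1)\Psi_D(y)^{-1}\phi(y).
\]
The identity \eqref{wronsk} and $\Psi_k(y')\le\Psi_k(y)$ for $y'\ge y$ give
\[
\|v'(y)\|\le2\|\phi(y_1)\|\int_y^\infty e^{4(y'-y_1)-cy'^2}\,\diff y' .
\]
By Lemma \ref{data}, $v(\infty)=\Psi_D(y_1)1_I(D)c_\chi$ for any $\chi\in C_c^\infty$ equal to $1$ on $I$. This vanishes, because $\chi_1(D)c_\chi=c_{\chi_1\chi}=0$ whenever $\operatorname{supp}\chi_1\subset(k_0,\infty)$. Integrating $v'$ proves \eqref{window}.

It remains to split the spectrum of $D$ into four parts.
\begin{itemize}
\item On $(k_0,4y]$, summing \eqref{window} bounds the contribution by $Cy^3e^{-cy^2}\|\phi(y)\|$.
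\item On $(4y,\infty)$, \eqref{conebd} with $t=-y/2$ gives $\|e^{yD/2}\phi(y)\|\le e^{y^2/2}$. The contribution is at most $e^{-y^2}$.
\item On $(-\infty,k_0-1)$, \eqref{sharpbd} with $\xi=0$ gives $\|e^{-ByD}\phi(y)\|\le y\Phi(y)$. The contribution is at most $Cy\Phi(y)e^{B(k_0-1)y}$.
\item On $[k_0-1,k_0]$, $\Psi_D(y)^{-1}\phi(y)$ is bounded by Lemma \ref{data}, and $|k-k_0|^p\Psi_k(y)\le Cy^{-p}\Phi(y)e^{Bk_0y}$.
\end{itemize}
For $p=0$ the first part is absorbed on the left. The cases $p=1,2$ then follow.
\end{proof}

\subsection{A Multiplier Identity}

Let $k_*:=Bd_*/\omega^2$.

\begin{pro}[\textbf{Lower bound for the energy}]\label{mora}\mbox{}\\
Let $\PP$ be an ensemble.
\begin{enumerate}
\item[(a)] If $|k_0|\le k_*$ and $k_+\le k_0\le k_-$ almost surely, then $\F_\mu[\PP]\ge e_0(\mu)$. Equality forces $k_0=0$ and, almost surely, $\phi=e^{i\varphi}G$ with a constant $\varphi$.
\item[(b)] If $k_-\ge k_*$ almost surely, or $k_+\le-k_*$ almost surely, then $\F_\mu[\PP]>e_0(\mu)$.
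\end{enumerate}
\end{pro}

\begin{proof}
Passing to $\tilde\phi$ if necessary, we assume $k_0\ge0$ in (a), and $k_-\ge k_0:=k_*$ in (b). Set
\[
\eta:=y-Bk_0,\quad d:=\omega^2k_0/B\in[0,d_*],\quad z:=\eta-d,\quad K:=D-k_0,\quad f(\eta):=\phi(y)/G(\eta).
\]
In this proof $\rho$ and $\sigma$ are evaluated at $\eta$. Equation \eqref{EL} becomes
\begin{equation}\label{feq}
f''=2\sigma f'+(K^2-2BzK+\omega^2k_0^2)f+\rho(|f|^2-1)f .
\end{equation}
Introduce
\[
H:=\|Kf\|^2+\omega^2k_0^2\|f\|^2,\qquad J:=\langle f,Kf\rangle,\qquad N:=\half\rho\,\E(1-|f|^2)^2 .
\]
As in \eqref{decouple},
\begin{equation}\label{dec2}
\F_\mu[\PP]-e_0(\mu)=\int_\R\mathsf f\,\diff\eta,\qquad\mathsf f:=\rho\big(\|f'\|^2+H-2BzJ+N\big).
\end{equation}
By \eqref{feq}, the quantity $T:=\|f'\|^2-H+2BzJ-N$ satisfies
\[
T'=4\sigma\|f'\|^2+2BJ+2\sigma N .
\]
We choose the multiplier $m:=z\zeta$, where
\[
\zeta:=\frac1{z^2}\int_d^\eta(t-d)\rho(t)\,\diff t=\int_0^1(1-t)\rho(\eta-tz)\,\diff t>0 .
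\]
Then $(zm)'=z\rho$ and $m'=\rho-\zeta$. The terms containing $J$ cancel in $\mathsf f+(mT)'$, and with $\lambda:=2\sigma z$ we find
\begin{equation}\label{identity}
\mathsf f+(mT)'=\big(2\rho-(1-2\lambda)\zeta\big)\|f'\|^2+\zeta H+(1+\lambda)\zeta N .
\end{equation}

\emph{Signs.} We have $\lambda<0$ only for $0<\eta<d$, and there $\lambda\ge-1$ by \eqref{dstar}. Since $\sigma'>0$, the density is log-concave and $\rho(\eta-tz)\le\rho(\eta)e^{\lambda t}$. Hence $(1-2\lambda)\zeta\le\frac32\rho$, as one sees separately for $-1\le\lambda\le0$, for $0\le\lambda\le\half$ and for $\lambda\ge\half$. All three terms on the right of \eqref{identity} are thus nonnegative.

\emph{Boundary terms.} If $k_+\le k_0$, Proposition \ref{decay} gives $\|K^pf\|\le C\eta^{-p}$ for $p=0,1,2$ as $\eta\to+\infty$. Then \eqref{feq} and $|\phi|^2\le\mu$ show that $\|(\rho f')'\|\le C\rho$. Since $\rho f'\to0$, it follows that $\|f'\|\le C/\eta$. So $T$ is bounded, while $m=\OO(1/\eta)$, and $mT\to0$. If $k_-\ge k_0$, the same argument for $\tilde\phi$ gives $mT\to0$ as $\eta\to-\infty$.

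In case (a) we integrate \eqref{identity} over $\R$ and obtain $\F_\mu[\PP]\ge e_0(\mu)$. Equality requires $f'=0$, $|f|=1$ and $H=0$, which is the stated condition.

In case (b) we have $d=d_*$, and we integrate \eqref{identity} only over $(-\infty,d)$. As $m(d)=0$ and $k_0>0$, this gives $\int_{-\infty}^d\mathsf f>0$. It remains to show that $\int_d^\infty\mathsf f\ge0$. By the spectral theorem for $K$, it suffices to prove for real $k$ and scalar $u$ that
\begin{equation}\label{top}
\int_d^\infty\rho\,\big\{|u'|^2+(k^2-2Bzk+\omega^2k_0^2)|u|^2\big\}\ge0 .
\end{equation}
Let $h:=B\max\{k,0\}$. For $z\ge0$ the inequality $k^2+k_0^2\ge2kk_0$ gives
\[
k^2-2Bzk+\omega^2k_0^2\ge h^2+2h(d-z).
\]
Let $\chi:=\min\{\sqrt2z,1\}$. Expanding $\int_d^\infty\rho|u'-h\chi u|^2\ge0$ and integrating by parts, we bound the integral in \eqref{top} from below by
\[
h\int_d^\infty\rho\,\big(2d-2z-\chi'+2\sigma\chi\big)|u|^2 .
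\]
For $z\le1/\sqrt2$ the bracket is at least $2d-2\sqrt2\ge0$. For larger $z$ it equals $2(2d+\sigma-\eta)\ge2(2d-\sqrt\mu)\ge0$.
\end{proof}

\subsection{Asymptotics for the Mean Degree}

Let $X\subset\Sol$ be the set of solutions whose energy \eqref{Flim} cannot be lowered by a compactly supported perturbation. It is compact and invariant under translations in $x$ and under $\phi\mapsto\tilde\phi$. Put
\[
e(\mu):=\inf_{\ell>0}\ \inf_{\phi\text{ on }\Cy_\ell}\ell^{-1}\F_\mu[\phi]\le e_0(\mu)<0 .
\]
Replacing $\phi\in X$ on a long rectangle by a periodic function costs $\OO(1)$ at the ends. Hence
\begin{equation}\label{optimal}
\F_\mu[\PP]\le e(\mu)\qquad\text{for every ensemble on }X .
\end{equation}
In particular $0\notin X$.

For an ensemble on $X$ and large $y$ define the Jensen function and its slope,
\[
\LL_y(t):=\E\log|\phi(it,y)|,\qquad\nu_y(\PP):=-\LL_y'(0^+).
\]
The function $\E\log|\phi(x+it,y)|$ is subharmonic and independent of $x$, so $\LL_y$ is convex. By the Cauchy-Riemann equations, $-\LL_y'(t)$ plays the role of the mean winding rate along $\R+it$.

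We shall use the following standard result \cite[Theorem 4.1.9]{H}. A sequence of subharmonic functions on a domain that is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence $\limsup\sup_Ku_n\le\sup_Ku$ for compact $K$.

\begin{pro}[\textbf{Lower bound for the mean degree}]\label{jensen}\mbox{}\\
The function $k_+$ is bounded below on $X$. For large $y$, no $\phi\in X$ has $\phi(\cdot,y)\equiv0$. For every ensemble on $X$,
\[
\liminf_{y\to\infty}\nu_y(\PP)\ge\E\,k_+ .
\]
\end{pro}

\begin{proof}
\emph{Step 1.} The set $\{\phi\in X:\Sigma(\phi)=\emptyset\}$ is compact and translation invariant. If it were nonempty it would carry an ensemble, and Proposition \ref{mora}(b) would contradict \eqref{optimal}. By compactness there are then finitely many $\chi_i$ with $\max_i|c_{\chi_i}|\ge c$ on $X$. So $k_+$ is bounded below. By Lemma \ref{data} there is $K$ such that $\sup_{[-K,K]}|Z_y|\ge c$ for all $\phi\in X$ and large $y$. This proves the second assertion.

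Let $u_y:=\tau^{-1}\log|Z_y|$, a subharmonic function of $\xi=\xi_1+i\xi_2$. By \eqref{sharpbd}, $u_y\le\xi_2^2+o(1)$ locally uniformly. Together with the lower bound just proved, this shows that $u_y$ is relatively compact in $L^1_{\rm loc}(\mathbb C)$ as $y\to\infty$, uniformly in $\phi\in X$. By stationarity,
\[
\E\,u_y(\xi)=l_y(\xi_1)-\xi_1^2+\xi_2^2,\qquad l_y(\xi_1):=\tau^{-1}\Big[\LL_y\big(t_{\xi_1}(y)\big)+\log\frac{\sqrt{\tau/\pi}}{\Phi(y)}\Big].
\]
The convex functions $l_y$ are thus locally bounded, uniformly in $\PP$. Since $t_\xi(y)>0$, the convexity of $\LL_y$ gives, for either one-sided derivative,
\begin{equation}\label{slope}
\nu_y(\PP)\ge-\LL_y'\big(t_\xi(y)\big)=\half\,l_y'(\xi),\qquad\xi\in\R\text{ fixed}.
\end{equation}
In particular $\nu_y(\PP)\ge-C$ for large $y$, uniformly in $\PP$.

\emph{Step 2.} Let $\PP$ be ergodic. Then $\Sigma(\phi)$ is almost surely a fixed closed set $\Sigma$. Take $k\in\Sigma$.

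Almost surely, each subharmonic limit $u$ of $u_y$ satisfies $u(k)\ge0$. Otherwise $u_y\le-c$ near $k$ along a sequence. Then $Z_y\to0$ uniformly near $k$ along that sequence, and Lemma \ref{data} gives $k\notin\Sigma$.

By the sub-mean value property, the average of $u_y$ over any disc centered at $k$ has nonnegative lower limit. Fatou's lemma, which applies by Step 1, gives the same for $\E\,u_y$. Letting the disc shrink, we see that each locally uniform limit $l$ of $l_y$ satisfies $l(k)\ge k^2$. On the other hand $l$ is convex and $l(\xi)\le\xi^2$ on $\R$. So $l$ is differentiable at $k$ with $l'(k)=2k$. Consequently $l_y'(k)\to2k$, and \eqref{slope} gives $\liminf\nu_y\ge k$. Taking the supremum over $k\in\Sigma$ settles the ergodic case.

\emph{Step 3.} In general, $\LL_y$ is the average of the Jensen functions of the ergodic components of $\PP$. By monotone convergence of the difference quotients, the same holds for $\nu_y$. Fatou's lemma and $\nu_y\ge-C$ finish the proof.
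\end{proof}

\section{Existence of Vortices in the Bulk}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $B>B_*(M)$. By \eqref{decouple} and \eqref{Bstar},
\begin{equation}\label{gain}
e(\mu(M))<e_0(\mu(M)).
\end{equation}
Suppose that the assertion is false. Then there are $\eps_n\to0$ and minimizers $\phi_n$ for which it fails with $c=1/n$ and $R=n$. We write $L_n$ and $\mu_n$ for the corresponding lengths and chemical potentials.

\emph{Step 1: the limiting ensemble.} Let $\PP_n$ be the law of $\phi_n(\cdot+x,\cdot)$, with $x$ uniform in $[0,L_n]$. By \eqref{ELeps}, \eqref{apriori} and elliptic estimates, these translates are relatively compact in $C^\infty_{\rm loc}(\R^2)$. Along a subsequence $\mu_n\to\mu$ and $\PP_n\to\PP$ weakly. Here $\PP$ is stationary and carried by solutions of \eqref{EL} with $|\phi|^2\le\mu$. The decay in \eqref{apriori} gives
\begin{equation}\label{mass}
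\int_\R\E|\phi(y)|^2\,\diff y=M .
\end{equation}
Test \eqref{EL} with $\phi$ and use $-\partial_y^2+q_k\ge1-\mu$. This gives $(\mu-1)M\ge\int\E|\phi|^4>0$, so $\mu>1$.

Every limit of translates of $\phi_n$ belongs to $X$. Indeed, add a fixed compactly supported perturbation to a translate of $\phi_n$, and restore the constraint by a factor $1+\OO(1/L_n)$. As a function of this factor, $\F_{\eps_n,\mu_n}$ has first derivative $\OO(1)$ at $1$, by \eqref{ELeps}, and second derivative $\OO(L_n)$. The normalization therefore changes the energy by $\OO(1/L_n)$, and minimality passes to the limit. Thus $\PP$ is an ensemble on $X$.

\emph{Step 2: the spectra overlap.} On each ergodic component of $\PP$ the numbers $k_\pm$ are constant. Suppose that $k_+\le k_-$ on such a component. Then either $[k_+,k_-]$ meets $[-k_*,k_*]$, or case (b) of Proposition \ref{mora} applies. By that proposition and \eqref{optimal}, we must have $\phi=e^{i\varphi}G_\mu$, $k_+=k_-=0$ and $e(\mu)=e_0(\mu)$.

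If this happened for almost every component, \eqref{mass} would give $\mu=\mu(M)$, contradicting \eqref{gain}. Hence $k_+\ge k_-$ almost surely, with strict inequality on a set of positive probability. Let $\tilde\PP$ be the law of $\tilde\phi$. Applying Proposition \ref{jensen} to $\PP$ and $\tilde\PP$, we find an arbitrarily large $y_*$ with
\begin{equation}\label{positive}
\nu_{y_*}(\PP)+\nu_{y_*}(\tilde\PP)>0 .
\end{equation}

\emph{Step 3: the degree of $\phi_n$.} If $\phi_n$ has infinitely many zeros in $|y|\le y_*+1$, the assertion holds for it once $n$ is large. So the zeros there are finite in number, and we can choose $y_n\to y_*$ such that $\phi_n$ has no zeros on $y=\pm y_n$.

We use the interior analyticity theorem for elliptic systems \cite{Mo}. A solution of $\Delta u=N(x,u,\nabla u)$ with analytic $N$ extends holomorphically to a complex neighborhood of any smaller domain. The neighborhood and the bound on the extension depend only on the domains, a $C^1$ bound for $u$, and the analyticity bounds for $N$. Applied to \eqref{ELeps}, it shows that $\phi_n(\cdot,y_n)$ is holomorphic and bounded in a strip $|t|<t_0$, uniformly in $n$.

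No limit of translates of these functions vanishes identically, by Proposition \ref{jensen}. So whenever translates converge, the logarithms of their moduli converge in $L^1_{\rm loc}$. It follows that the convex functions
\[
\LL^{(n)}(t):=\frac1{L_n}\int_0^{L_n}\log|\phi_n(x+it,y_n)|\,\diff x
\]
converge to $\LL_{y_*}$ on $(-t_0,t_0)$. By the Cauchy-Riemann equations and convexity,
\[
\liminf_{n\to\infty}\frac{2\pi}{L_n}\deg\phi_n(\cdot,y_n)=\liminf_{n\to\infty}\big[-\partial_t\LL^{(n)}(0)\big]\ge\nu_{y_*}(\PP).
\]
The same argument applies to $\tilde\phi_n$ and $\tilde\PP$. With \eqref{positive} we get, for large $n$,
\begin{equation}\label{degree}
\deg\phi_n(\cdot,y_n)-\deg\phi_n(\cdot,-y_n)\ge cL_n .
\end{equation}

\emph{Step 4: counting zeros.} The orders of vanishing of $\phi_n$ in $|y|\le y_*+1$ are bounded uniformly in $n$. Otherwise some element of $X$ would vanish to infinite order at a point, and hence identically.

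At a zero of order $p$ the leading Taylor polynomial is harmonic. So for a suitable constant $\varphi$, $\operatorname{Re}(e^{i\varphi}\phi_n)$ has exactly $2p$ zeros on small circles around it, and the local degree is at most $p$ in absolute value. Thus \eqref{degree} implies that $\phi_n$ has at least $c'L_n$ distinct zeros in $|y|<y_n$.

Finally $L_n=2\pi\sqrt{\alpha\Omega}$, and by \eqref{scaling} the left side of \eqref{degree} is the difference of the degrees of $\gpm$ on the circles $r_\pm=e^{\pm\delta y_n}$. The assertion therefore holds for $\phi_n$ with constants independent of $n$. This contradicts the choice of $\phi_n$.
\end{proof}

\end{document}
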